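\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\title{Age-Optimal Status Updating under Two-Way Delay\\ with Any Number of Active Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A controller at a sink obtains status updates by sending requests to a remote sampler, and both requests and updates pass through queues with random service times. Moltafet, Leinonen, Codreanu, and Yates computed age-optimal policies for this system numerically, for geometric service times and at most two active requests, and left their structure open. We allow any number $K\le\infty$ of active requests, general service time distributions, and a general nondecreasing penalty of the age of information (AoI). We prove that it is optimal to send a request when the age of the newest sample reaches a threshold that depends only on the state of the forward link. We then determine the largest possible gain from pipelining: the average AoI of the best stop-and-wait policy, measured in continuous time, is at most $7-4\sqrt2\approx1.343$ times the unrestricted optimum, and this constant is sharp. For geometric service times, the thresholds grow exponentially with the backlog, every additional active request strictly lowers the minimum average AoI, and the remaining gain is doubly exponentially small in $K$, with an explicit constant. Finally, we give a necessary and sufficient condition for zero-wait updating with $K$ requests to be optimal, and a formula for the optimum with two requests.
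\end{abstract}

\section{Introduction}
Remote monitoring and control work only if the receiver's picture of the observed process is recent. The standard measure of this is the age of information (AoI), the time since the newest delivered sample was taken \cite{KYG,survey}.

We study the pull-based system of Moltafet, Leinonen, Codreanu, and Yates \cite{MLCY}. A controller at the sink sends requests over a reverse link. Each request triggers a sample, which returns over a forward link. A request is \emph{active} from the time it is sent until its update is delivered. Keeping several requests active, called pipelining, hides the delay of the reverse link, but updates may then grow stale in the forward queue.

The work \cite{MLCY} treats geometric service times and one or two active requests. It proves that relative value iteration finds an optimal policy for a truncated AoI, and it derives the average AoI of three fixed policies, Zero-Wait-1, Zero-Wait-2, and Wait-1. Its open problems include proving the threshold structure seen in the computed policies, and finding optimal policies for nonlinear age penalties and arbitrary service time distributions.

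\subsection{Contributions}
Let $J_K$ be the minimum average cost with at most $K$ active requests. As in the control problems of \cite{MLCY}, the controller knows the state of both links.

First, we settle the structure of the optimal policy for every $K\le\infty$, all service time distributions, and all nondecreasing penalties, under a moment condition only (Theorem~\ref{thm:threshold}). It is a threshold policy in the age of the newest sample, whether or not that sample has been delivered. The cases $K=1,2$ prove the conjectures of \cite{MLCY}.

Second, we find how much pipelining can gain. For the linear penalty and all service time distributions with finite variance,
\[
J_1+\tfrac12\le(7-4\sqrt2)\bigl(J_\infty+\tfrac12\bigr).
\]
The constant cannot be lowered, even if $J_\infty$ is replaced by $J_2$ (Theorem~\ref{thm:ratio}).

Third, for geometric service times, we show that the thresholds are ordered and find their growth rate (Theorem~\ref{thm:geo}). No finite $K$ is enough to attain $J_\infty$, and we obtain the exact asymptotics of $\log(J_K-J_\infty)$ (Theorem~\ref{thm:gap}).

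Finally, we determine exactly when the Zero-Wait-$K$ policy is optimal (Theorem~\ref{thm:zw}), and we express $J_2$ as the minimum of an explicit formula over two bounded integers (Theorem~\ref{thm:wait2}).

\subsection{Organization}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} defines the model. Section~\ref{sec:control} contains the results on optimal control, and Section~\ref{sec:analysis} analyzes explicit policies. Section~\ref{sec:num} gives two examples and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{Related Work}\label{sec:related}
With instantaneous feedback, it can pay to wait after a delivery before sampling again \cite{lazy,UoW}. The optimal rule for a nondecreasing age penalty is a threshold rule \cite{SunCyr}. The works \cite{TsaiWang,Pan} extended such results to random two-way delay under the stop-and-wait restriction. The case $K=1$ of Theorem~\ref{thm:threshold} is a discrete-time counterpart of these results. In all of them, each update enters an empty system.

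Less is known when several packets may be in flight. Wang \cite{Wang22,Wang24} placed the controller at the sampler, passed acknowledgments through a second queue, and derived bounds and near-optimal schedulers. The authors of \cite{early} showed, in a different channel model, that sampling before an acknowledgment arrives can reduce the AoI.

The closest works are \cite{MLCY} and its sequel \cite{YMS}. The latter removes the limit on active requests by letting a new packet replace a waiting one. Both assume geometric service times and observe a threshold structure numerically. We keep the first-come first-served (FCFS) model of \cite{MLCY}.

With geometric service times, Zero-Wait-$K$ produces the same samples as a finite-capacity queue with Bernoulli arrivals. The AoI of finite-capacity queues was recently characterized in \cite{GGC}, where geometric inputs lead to a mixture representation; see \cite{Kosta} for infinite capacity. We therefore do not claim the average AoI formula of Lemma~\ref{lem:zw} as new. Our contribution there is the comparison with all other policies.

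Our proofs use the vanishing discount method \cite{Sennott}, the one-step look-ahead idea from optimal stopping \cite{CRS}, a quadratic potential for the waiting time in the spirit of Kingman \cite{Kingman}, and time reversal, which was applied to the AoI in \cite{Rizk}.

\section{System Model and AoI Definition}\label{sec:model}
\subsection{System Model}
\subsubsection{Requests and Updates}
Time is slotted. Request $i$ is sent at time $R_i$ and needs $X_i$ slots at the controller server. On its arrival, at time $S_i$, the sampler takes a sample. This update needs $Y_i$ slots at the sampler server and is delivered at time $D_i$. Both links are FCFS, so with $S_0=D_0=0$,
\[
S_i=\max\{R_i,S_{i-1}\}+X_i,\qquad D_i=\max\{S_i,D_{i-1}\}+Y_i .
\]
The service times are independent copies of random variables $X$ and $Y$ with values in $\{1,2,\dots\}$. We write $B_n$ for a sum of $n$ independent copies of $Y$. When $X$, $Y$, and $B_n$ appear together, they are independent.

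\subsubsection{System Capacity and Policies}
The \emph{$K$-Packet system} requires $R_i\ge D_{i-K}$ for $i>K$; there is no constraint if $K=\infty$. A policy may be randomized and may use the whole past of both links. Replacing $R_i$ by $\max\{R_i,S_{i-1}\}$ changes no sampling or delivery time. We therefore assume that requests are sent only when the controller server is idle.

The \emph{backlog} $n^t$ is the number of updates in the forward link at time $t$. The \emph{link state} is $z^t=(n^t,\xi^t)$, where $\xi^t$ is the service already received by the first of these updates. We write $z^t=\emptyset$ if $n^t=0$.

\subsection{AoI Definition}
The AoI at the sink and the age of the newest sample are
\[
\delta^t=t-\max\{S_i:D_i\le t\},\qquad a^t=t-\max\{S_i:S_i\le t\}.
\]
Let $p:\{0,1,\dots\}\to[0,\infty)$ be a nondecreasing penalty, and put $p'(k)=p(k+1)-p(k)$. The cost of a policy $\pi$ is
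\[
J_\pi=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E[p(\delta^t)],
\]
and $J_K$ is its infimum over the policies of the $K$-Packet system. We assume throughout that
\begin{equation}\label{eq:moment}
\E\sum_{t<a+X+B_n}p(t)<\infty\qquad\text{for all }a,n\ge0 .
\end{equation}
For the \emph{linear penalty} $p(\delta)=\delta$, this says that $X$ and $Y$ have finite variances. The truncated AoI of \cite{MLCY} is the concave penalty $\min\{\delta,\bar\Delta\}$.

Let $I_i=S_i-S_{i-1}$ and $T_i=D_i-S_i$. On $[D_{i-1},D_i)$ the AoI runs from $T_{i-1}$ to $I_i+T_i-1$. Hence
\begin{equation}\label{eq:area}
\sum_{t<D_k}\bigl(\delta^t+\tfrac12\bigr)=\sum_{i=1}^k\bigl(\tfrac12I_i^2+I_iT_i\bigr)+\tfrac12T_k^2 .
\end{equation}
For the linear penalty, $J_\pi+\frac12$ is the average of the AoI that grows continuously within slots.

\section{Optimal Control for AoI Minimization}\label{sec:control}
We first find the form of an optimal policy, then bound the gain from pipelining, and then specialize to geometric service times.

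\subsection{$K$-Packet System}
A \emph{threshold policy} is given by numbers $\theta(z)\in\{0,1,\dots,\infty\}$. It sends a request at time $t$ if and only if the controller server is idle, $n^t<K$, and $a^t\ge\theta(z^t)$. We write $\theta_0=\theta(\emptyset)$.

\begin{theorem}\label{thm:threshold}
For every $K\le\infty$, a threshold policy attains $J_K$. If $Y$ is geometric, its thresholds depend only on the backlog, $\theta(n,\xi)=\theta_n$. If $J_K<\sup p$, then $\theta_0$ is finite and
\begin{equation}\label{eq:theta0}
\E[p(\theta_0-1+X+Y)]\le J_K\le\E[p(\theta_0+X+Y)],
\end{equation}
where the left inequality is omitted if $\theta_0=0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:threshold}.
\end{proof}

\begin{remark}
For $K=1$ the policy waits $(\theta_0-Y_{i-1})^+$ slots after delivery $i-1$. Thus the best Wait-1 policy is optimal, as conjectured in \cite{MLCY}. For $K=2$ and geometric $Y$, there is one threshold on the AoI for the empty system and one on the age of the update in service. This is the structure observed in \cite{MLCY}.
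\end{remark}

\subsection{The Gain from Pipelining}
In this subsection $p$ is linear, $x=\E[X]$, and $y=\E[Y]$. The key step is a lower bound on $J_\infty$ in which the variabilities of the two links add up.

\begin{lemma}\label{lem:converse}
Let $c=J_\infty+\frac12-y$. Then $x\le2c$ and
\begin{equation}\label{eq:converse}
\Var(X)+\bigl((x-c)^+\bigr)^2+\E\bigl[(Y^2-2cY)^+\bigr]\le c^2 .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

\begin{theorem}\label{thm:ratio}
There is an integer $\omega\ge0$ such that the stop-and-wait policy that waits $\omega$ slots after each delivery has an average AoI $\Delta$ with
\[
J_1+\tfrac12\le\Delta+\tfrac12\le(7-4\sqrt2)\bigl(J_\infty+\tfrac12\bigr).
\]
Moreover, for every $2\le K\le\infty$,
\[
\sup\frac{J_1+\frac12}{J_K+\frac12}=7-4\sqrt2,
\]
where the supremum is over all distributions of $X$ and $Y$ with finite variances.
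\end{theorem}
\begin{proof}
Put $x'=x+\omega$. Under the stated policy, $I_i=Y_{i-1}+\omega+X_i$ and $T_i=Y_i$. By \eqref{eq:area}, $\Delta+\frac12=y+\E[I_i^2]/(2\E[I_i])$. Using \eqref{eq:converse}, we get
\begin{align*}
\Delta-J_\infty&=\frac{2x'y+(x'-c)^2+\Var(X)+\E[Y^2]-2cy-c^2}{2(x'+y)}\\
&\le\frac{2x'y+(x'-c)^2-((x-c)^+)^2}{2(x'+y)} .
\end{align*}
We must show that the last expression is at most $(6-4\sqrt2)(c+y)$ for some $\omega$.

If $x\ge c$, take $\omega=0$. Since $x\le2c$ and $(2c+y)(c+y)\ge(3+2\sqrt2)cy$, the expression is
\[
\frac{xy}{x+y}\le\frac{2cy}{2c+y}\le(6-4\sqrt2)(c+y).
\]
If $x<c$, choose $\omega$ with $|x'-c|\le\frac12$. Then $c+y>2$, and $s=x'+y$ lies in $[2,c+y+\frac12]$. The expression is at most $s/4+1/(8s)$, which increases on this interval. It is therefore at most
\[
\frac{c+y}{4}+\frac18+\frac1{20}\le\frac{27}{80}(c+y)<(6-4\sqrt2)(c+y).
\]

For sharpness, let $X=k$ be constant. Let $Y=k$ with probability $\chi=1/\sqrt2$, and $Y=1$ otherwise. Sending a request every $k$ slots causes no queueing and keeps at most two requests active, so $J_K+\frac12\le k/2+y$. Since $X+Y\le2k$, the policy with $\omega=0$ shows that $J_1\le k+y-\frac12$. Hence \eqref{eq:theta0} forces $\theta_0=0$ in the 1-Packet system, and $J_1+\frac12=y+\E[(k+Y)^2]/(2(k+y))$. As $k\to\infty$, the ratio of this quantity to $k/2+y$ tends to
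\[
1+\frac{\chi}{(1+\chi)(\chi+\frac12)}=7-4\sqrt2 .\qedhere
\]
\end{proof}

Neither the constant-wait policy nor the periodic policy observes the links. The same constant is therefore sharp for a controller that sees only the deliveries.

\subsection{Geometric Service Times}
Now let $X$ and $Y$ be geometric with means $1/\gamma$ and $1/\mu$. Put $\bar\gamma=1-\gamma$, $\bar\mu=1-\mu$, and
\[
\sigma=1-\bar\gamma\bar\mu,\qquad q=\Pr(X\ge Y)=\frac\mu\sigma,\qquad r=\Pr(X>Y)=\bar\gamma q .
\]
By memorylessness, $\Pr(X\ge B_n)=qr^{n-1}$ for $n\ge1$, and $\E[(X-B_n)^+]=r^n/\gamma$. The constants implied by $O(\cdot)$ in the next two theorems depend only on $\gamma$ and $\mu$.

\begin{theorem}\label{thm:geo}
Let $K\le\infty$.
\begin{enumerate}
\item[(a)] If $p$ is concave, there are optimal thresholds with $\theta_0\le\theta_1\le\theta_2\le\cdots$.
\item[(b)] If $p$ is linear and $\gamma,\mu<1$, these thresholds can be chosen so that
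\[
\theta_n=\frac{\bar\gamma}{\mu}\,r^{-n}\bigl(1+O(1/n)\bigr),\qquad 1\le n<K .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:geo}.
\end{proof}

Thus a further request is worthwhile at every backlog, but only after an exponentially long time without a new sample. This determines the value of a larger capacity.

\begin{theorem}\label{thm:gap}
Let $p$ be linear and $\gamma,\mu<1$. Then $J_1>J_2>J_3>\cdots$, and
\[
\log(J_K-J_\infty)=-\frac{\bar\gamma\log(1/\bar\mu)}{\mu(1-r)}\;r^{-K}\bigl(1+O(1/K)\bigr).
\]
The same formula holds for $\log(J_K-J_{K+1})$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\section{Average AoI Analysis}\label{sec:analysis}
In this section the penalty is linear and the service times are geometric with $\gamma,\mu<1$.

\subsection{Zero-Wait-$K$: AoI Analysis and Optimality}
For finite $K$, the Zero-Wait-$K$ policy keeps $K$ requests active by sending one at each delivery. It is equivalent to the threshold policy whose thresholds are all zero. Let $\Delta_K$ be its average AoI. The values $\Delta_1$ and $\Delta_2$ were derived in \cite{MLCY}:
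\[
\Delta_1=\frac1\gamma+\frac1\mu-1+\frac{\gamma}{\mu(\mu+\gamma)},\qquad
\Delta_2=\frac1\gamma+\frac1\mu-1+\frac{2\gamma^2\bar\mu}{\mu(\gamma\bar\mu(\gamma+\mu)+\mu^2)} .
\]
We need the following formula for general $K$; compare \cite{GGC}.

\begin{lemma}\label{lem:zw}
Let $\rho=\gamma\bar\mu/(\mu\bar\gamma)$ and $c_k=\gamma^2\rho^{k-1}/(\mu\bar\gamma)$. Then
\begin{equation}\label{eq:zwmean}
\Delta_K=\frac{(\mu+\gamma)\Delta_1+\sum_{k=1}^{K-1}c_k\bigl(\frac{k+2}{\mu}-2\bigr)}{\mu+\gamma+\sum_{k=1}^{K-1}c_k}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:zwmean}.
\end{proof}

\begin{theorem}\label{thm:zw}
For $2\le K<\infty$, Zero-Wait-$K$ is optimal in the $K$-Packet system if and only if
\begin{equation}\label{eq:zwopt}
\Delta_K\ge\frac{K+1}{\mu}-2+\frac{\bar\mu\,r^{K-1}}{\gamma}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:zw}.
\end{proof}

Zero-Wait-$K$ reacts only to deliveries. When \eqref{eq:zwopt} holds, observing the links therefore brings no gain in the $K$-Packet system.

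\subsection{Wait-2: AoI Analysis}
Let \emph{Wait-2} be the threshold policy of the 2-Packet system with finite thresholds $\theta_0\le\theta_1$. Define
\begin{align*}
b_0&=\Delta_2-\frac1\gamma-\frac1\mu,\qquad b_1=b_0+\frac{\gamma\bar\mu}{\mu^2},\qquad
P_B=\frac{(1-q)\bar\mu^{\theta_1}}{1-(1-q)\theta_1\mu\bar\mu^{\theta_1-1}},\\
\psi_0(a)&=1-\bar\mu^a-P_B\,a\mu\bar\mu^{a-1},\qquad
\psi_1(a)=(1-P_B)\bar\mu^a+P_B\,a\mu\bar\mu^{a-1}.
\end{align*}

\begin{theorem}\label{thm:wait2}
The average AoI under the Wait-2 policy is
\begin{equation}\label{eq:wait2}
\Delta_2+\frac{\sum_{a=0}^{\theta_0-1}\psi_0(a)(a-b_0)+q\sum_{a=0}^{\theta_1-1}\psi_1(a)(a-b_1)}
{\frac1\gamma+\frac{P_B}{\mu}+\sum_{a=0}^{\theta_0-1}\psi_0(a)+\sum_{a=0}^{\theta_1-1}\psi_1(a)} .
\end{equation}
Its minimum over the integers $0\le\theta_0\le\theta_1\le4/\mu^2$ equals $J_2$.
\end{theorem}

\begin{corollary}\label{cor:zw2}
Zero-Wait-2 is optimal in the 2-Packet system if and only if $b_1\le0$. This holds for every $\gamma$ if and only if $\mu\ge(1+\sqrt{13})/6\approx0.768$.
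\end{corollary}
Both statements are proved in Appendix~\ref{app:wait2}. The corollary makes exact the observation in \cite{MLCY} that Zero-Wait-2 is optimal for large $\mu$.

\section{Numerical Results}\label{sec:num}
We evaluate the formulas at two pairs of service rates.

For $\gamma=\mu=\frac12$, we have $J_1=\Delta_1=\Delta_2=4$ and $\Delta_3=\frac{14}3$, so pipelining without waiting does not help. Here $b_0=0$ and $b_1=1$, and Theorem~\ref{thm:wait2} gives $J_2=\frac{23}6$, attained at $(\theta_0,\theta_1)=(0,1)$ and $(0,2)$. Since $r=\frac13$, the thresholds of the unrestricted system satisfy $\theta_n\sim3^n$, and $J_K-J_\infty=2^{-(3/2+o(1))3^K}$.

For $\gamma=0.2$ and $\mu=0.8$, we have $\Delta_1=5.5$, $\Delta_2\approx5.2794$, $\Delta_3\approx5.2711$, and $\Delta_4\approx5.2708$. Condition \eqref{eq:zwopt} holds for $K=2,3,4$ and fails for $K\ge5$.

\section{Conclusions}\label{sec:concl}
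Under two-way delay, thresholds on the age of the newest sample are optimal for any number of active requests, general service times, and general age penalties. Pipelining improves the continuous-time average AoI by a factor of at most $7-4\sqrt2$, and this bound is sharp. For geometric service times, each additional request helps, by an amount that decays doubly exponentially.

We have not determined the optimal policy for a controller that sees only the deliveries. Theorem~\ref{thm:ratio} solves that problem up to a constant factor, and Theorem~\ref{thm:zw} solves it under \eqref{eq:zwopt}. The largest possible gain of $K=\infty$ over $K=2$ for general distributions also remains open.

\section{Appendix}
\subsection{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}
By \eqref{eq:moment}, Zero-Wait-1 has finite cost, so $J_K<\infty$. If $J_K\ge\sup p$, it is optimal never to send a request. Assume from now on that $J_K<\sup p$.

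A state $s$ lists the AoI $\delta$, the ages of the updates in the forward link, the link state $z$, and whether the controller server is busy and for how long. An elapsed service time is dropped if the corresponding distribution is geometric. We allow every nonincreasing list of ages bounded by $\delta$, including ties, and all elapsed service times that have positive probability. Let $\langle a,z\rangle$ be the state with an idle controller server and link state $z$ in which the AoI and all the ages equal $a$. The initial state is $s_0=\langle0,\emptyset\rangle$. We view a policy as a rule that reacts to service completions, so it can be run from any two states that differ only in ages.

For $\alpha\in(0,1)$, let $V_\alpha(s)$ be the minimum of $\E\sum_t\alpha^tp(\delta^t)$ from state $s$. It is finite by \eqref{eq:moment}: let the system empty and then use Zero-Wait-1. We use three standard facts for countable state spaces, finite action sets, and nonnegative costs \cite{Sennott}. The function $V_\alpha$ satisfies the discounted Bellman equation; a stationary policy attaining the minimum in that equation is optimal; and $\limsup_{\alpha\uparrow1}(1-\alpha)V_\alpha(s_0)\le J_\pi$ for every $\pi$.

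\emph{Step 1: Reduction of the state.}
Let $s$ have sample age $a$ and link state $z$. Let $W$ be the time needed to deliver the updates already in the forward link. By FCFS, $\delta^t$ does not depend on the policy for $t<W$. For $t\ge W$, it depends on the initial ages only through $a$. Hence replacing the AoI and all the ages in $s$ by $a$ lowers the cost of every policy by the same amount,
\[
C_\alpha(s)=\E\sum_{t<W}\alpha^t\bigl[p(\delta^t)-p(a+t)\bigr].
\]
Here $0\le C_\alpha(s)\le C_1(s)<\infty$. So if the controller server is idle, the optimal actions at $s$ and at $\langle a,z\rangle$ are the same.

\emph{Step 2: Discounted thresholds.}
Run a policy from $\langle a,z\rangle$, and let $D\le\infty$ be the delivery time of the first new update. We have $\delta^t=a+t$ for $t<D$, and afterwards $\delta^t$ does not depend on $a$. Increasing $a$ by one therefore adds $\E\sum_{t<D}\alpha^tp'(a+t)$ to the cost. Moreover $D\ge G:=\max\{W,X\}+Y$, where $X$ and $Y$ belong to the first new request, with equality if that request is sent at once.

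Let $Q^1_\alpha(a,z)$ and $Q^0_\alpha(a,z)$ be the optimal costs when the first action is to request and to wait, respectively; the former is defined for $n<K$. Since $p'\ge0$,
\begin{equation}\label{eq:slope}
\begin{aligned}
Q^1_\alpha(a+1,z)-Q^1_\alpha(a,z)&=\E\sum_{t<G}\alpha^tp'(a+t),\\
Q^0_\alpha(a+1,z)-Q^0_\alpha(a,z)&\ge\E\sum_{t<G}\alpha^tp'(a+t).
\end{aligned}
\end{equation}
Thus $Q^0_\alpha-Q^1_\alpha$ is nondecreasing in $a$. The thresholds $\theta_\alpha(z)=\inf\{a:Q^0_\alpha(a,z)\ge Q^1_\alpha(a,z)\}$ are therefore optimal for the discounted cost.

\emph{Step 3: Uniform bounds.}
Put $g_\alpha=(1-\alpha)V_\alpha(s_0)$ and $h_\alpha=V_\alpha-V_\alpha(s_0)$. Take a sequence $\alpha\uparrow1$ along which $g_\alpha\to g\le J_K$ and $g_\alpha\le g'$ for some $g'<\sup p$. Then $\Lambda=\sum_t(g'-p(t))^+$ is finite.

A controller starting from $s_0$ can imitate one starting from $\langle a,z\rangle$ by simulating the initial backlog. Its own updates enter and leave service no later than those of the simulated system. It therefore learns their service times soon enough, respects the capacity, and has no larger AoI. With Step~1, this gives $h_\alpha(s)\ge0$ whenever the controller server is idle. If that server is busy with remaining service time $\tau$, then $\delta^t\ge t$ for $t<\tau$, and so
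\[
h_\alpha(s)\ge\E\sum_{t<\tau}\alpha^t\bigl(p(t)-g_\alpha\bigr)\ge-\Lambda .
\]

Choose $a_0$ with $\sum_{t<a_0}(p(t)-g')>0$. If $\theta_\alpha(\emptyset)\ge a_0$, then
\[
0=h_\alpha(s_0)=\sum_{t<a_0}\alpha^t\bigl(p(t)-g_\alpha\bigr)+\alpha^{a_0}h_\alpha(\langle a_0,\emptyset\rangle),
\]
which is impossible for $\alpha$ near one. So we may assume $\theta_\alpha(\emptyset)<a_0$. Running from $\langle a,\emptyset\rangle$ the policy that is optimal from $s_0$ gives
\begin{equation}\label{eq:hupper}
h_\alpha(\langle a,\emptyset\rangle)\le H(a):=\E\sum_{t<a_0+X+Y}p(a+t).
\end{equation}
From any state $s$, send nothing until the time $\tau$ at which both links are empty. This shows that
\begin{equation}\label{eq:hbounds}
-\Lambda\le h_\alpha(s)\le\E\Bigl[\sum_{t<\tau}p(\delta^t)+H(\delta^\tau)\Bigr].
\end{equation}
The right side is finite by \eqref{eq:moment}, because $\tau$ is at most $W+Y$ plus the remaining request service time, and $\delta^\tau\le\delta+W+Y$.

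\emph{Step 4: The limit.}
Pass to a subsequence along which $h_\alpha\to h$ and $\theta_\alpha\to\theta$ pointwise, with $\theta(z)\le\infty$. In each state, the policy $\theta_\alpha$ eventually takes the same action as the policy $\theta$. The Bellman equation reads $g_\alpha+h_\alpha(s)=p(\delta)+\alpha\E[h_\alpha(s')]$, where $s'$ is the next state. By Fatou's lemma, $g+h(s)\ge p(\delta)+\E[h(s')]$ under the policy $\theta$.

Let $\tau$ be a stopping time with finite mean. Sum this inequality up to $\min\{\tau,T\}$, use $h(s_0)=0$ and $h\ge-\Lambda$, and let $T\to\infty$. We obtain
\begin{equation}\label{eq:stopped}
\E\sum_{t<\tau}p(\delta^t)\le g\,\E[\tau]+\Lambda .
\end{equation}
Taking $\tau$ constant shows that the policy $\theta$ has cost at most $g\le J_K$. Hence it is optimal and $g=J_K$.

\emph{Step 5: The empty system.}
Let $A_\alpha=\E[\alpha^{X+Y}V_\alpha(\langle Y,\emptyset\rangle)]$. By \eqref{eq:hupper}, $(1-\alpha)A_\alpha\to g$. From $s_0$, sending the first request at time $b$ costs $\E\sum_{t<b+X+Y}\alpha^tp(t)+\alpha^bA'_\alpha$ under optimal continuation, where
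\[
A'_\alpha=Q^1_\alpha(0,\emptyset)-\E\sum_{t<X+Y}\alpha^tp(t)
\]
does not depend on $b$, by Step~2. We have $Q^1_\alpha(0,\emptyset)\ge V_\alpha(s_0)$. Also $A'_\alpha\le A_\alpha$, since the controller may stay idle until the first delivery. Thus $(1-\alpha)A'_\alpha\to g$ as well. Replacing $b$ by $b+1$ changes the cost by
\[
\alpha^b\Bigl(\E\bigl[\alpha^{X+Y}p(b+X+Y)\bigr]-(1-\alpha)A'_\alpha\Bigr).
\]
This is nonnegative at $b=\theta_\alpha(\emptyset)$ and nonpositive at $b=\theta_\alpha(\emptyset)-1$. Letting $\alpha\uparrow1$ proves \eqref{eq:theta0}. \qed

\subsection{Proof of Lemma~\ref{lem:converse}}\label{app:converse}
Use the optimal policy of Theorem~\ref{thm:threshold} for $K=\infty$. Since $D_i\le D_{i-1}+\theta_0+X_i+Y_i$, all the variables below have finite second moments. Let $W_i=T_i-Y_i=(T_{i-1}-I_i)^+$ be the queueing delay of update $i$.

Apply \eqref{eq:stopped} with $\tau=D_k=\sum_{i\le k}I_i+T_k$. By \eqref{eq:area} and the independence of $Y_i$ and $I_i$,
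\[
\sum_{i=1}^k\E\bigl[(I_i-c)^2+2I_iW_i\bigr]+\E[T_k^2]\le kc^2+2(c+y)\E[T_k]+2\Lambda .
\]
In particular, $\E[T_k]=O(\sqrt k)$. Therefore
\begin{equation}\label{eq:budget}
\sum_{i=1}^k\E\bigl[(I_i-c)^2+2I_iW_i\bigr]+\E[T_k^2]\le kc^2+O(\sqrt k).
\end{equation}

Put $\zeta=\Var(X)+((x-c)^+)^2$. We have $I_i=Z_i+X_i$, where $Z_i=R_i-S_{i-1}\ge0$ and $X_i$ is independent of $(Z_i,T_{i-1})$. Hence
\begin{equation}\label{eq:zeta}
\E\bigl[(I_i-c)^2\mid T_{i-1}\bigr]\ge\zeta .
\end{equation}
With \eqref{eq:budget}, this gives $\zeta\le c^2$. It follows that $c>0$ and $x\le2c$.

Define $f(w)=(w^2-2cw)^+$ for $w\ge0$, and let $\Phi_i=(I_i-c)^2+2I_iW_i+f(W_i)$. We claim that
\[
\E[\Phi_i\mid T_{i-1}]\ge\zeta+f(T_{i-1}).
\]
If $T_{i-1}\le2c$, then $f(T_{i-1})=0$ and the claim follows from \eqref{eq:zeta}. If $T_{i-1}>2c$, we use $I_i+W_i\ge T_{i-1}$ to get
\[
\Phi_i\ge(I_i+W_i-c)^2\ge(T_{i-1}-c)^2=c^2+f(T_{i-1})\ge\zeta+f(T_{i-1}).
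\]

Since $f$ is convex and $f(0)=0$, we have $f(T_{i-1})\ge f(W_{i-1})+f(Y_{i-1})$ for $i\ge2$. Sum the claim over $i\le k$. The terms $\E[f(W_i)]$ with $i<k$ cancel, and $f(W_k)\le T_k^2$. So the left side of \eqref{eq:budget} is at least $k\zeta+(k-1)\E[f(Y)]$. Dividing by $k$ and letting $k\to\infty$ gives \eqref{eq:converse}. \qed

\subsection{Identities for Geometric Service Times}\label{app:ident}
Let $G_n=\max\{B_n,X\}+Y$, so that $\E[G_n]=(n+1)/\mu+r^n/\gamma$. For a constant $g$ and a function $f(a,n)$, put
\[
\cT f(a,n)=\bar\mu f(a+1,n)+\mu f(a+1,(n-1)^+),\qquad \cA f(a,n)=p(a)-g+\cT f(a,n).
\]
Consider a function $h$ with $h(s)=C_1(s)+u(a,n)$ when the controller server is idle and $h(s)=C_1(s)+v(a,n)$ when it is busy. Define
\[
w=\cA u,\qquad \varphi(a,n)=u(0,n+1)+\E\sum_{t<B_{n+1}}\bigl[p(a+t)-p(t)\bigr].
\]
The last term is the increase in $C_1$ when a new sample joins a backlog of $n$ and the previous sample has age $a$. Conditioning on one slot shows that $p(\delta)-g+\E[h(s')]$ equals $C_1(s)+w(a,n)$ if no request is in service during the slot. Otherwise it equals $C_1(s)+\cA(\bar\gamma v+\gamma\varphi)(a,n)$.

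We call $(g,u,v)$ a \emph{solution} if $u=w$ for $n=K$ and, for $n<K$,
\begin{equation}\label{eq:solution}
\begin{gathered}
u(a,n)\in\{v(a,n),w(a,n)\},\qquad v=\cA(\bar\gamma v+\gamma\varphi),\\
v(a+1,n)-v(a,n)=\E[p(a+G_n)]-p(a).
\end{gathered}
\end{equation}
Each state now has finitely many successors, so the Bellman equation passes to the limit in Step~4 with equality. By Step~1 and \eqref{eq:slope}, this limit is a solution with $g=J_K$ and $u=\min\{v,w\}$ for $n<K$. We call it the \emph{optimal solution}. Since $h\ge-\Lambda$, every policy that attains this minimum is optimal.

The following identities hold for every solution. For $n<K$, let $L=\cA v-v$, the cost of postponing a request by exactly one slot, and let $\ell=\cA\varphi-\varphi$. Since $\cA$ is affine, \eqref{eq:solution} gives
\begin{equation}\label{eq:F}
F:=\bar\gamma L+\gamma\ell=\gamma(v-\varphi),\qquad L=\cT F .
\end{equation}
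Postponing a request by one slot replaces $G_n$ by $\max\{B_n,X+1\}+Y$. The last line of \eqref{eq:solution} therefore gives
\begin{equation}\label{eq:Lslope}
L(a,0)=\E[p(a+X+Y)]-g,\qquad L(a+1,n)-L(a,n)=\E\bigl[p'(a+X+Y);\,X\ge B_n\bigr].
\end{equation}

For $1\le n<K$, let $M=n$ with probability $\mu$ and $M=n+1$ otherwise. Then $1+B_M$ has the law of $B_{n+1}$. So the dependence on $a$ cancels in $\ell(a,n)$, and $\ell(a,n)=-\kappa_n$ with
\begin{equation}\label{eq:kappaA}
\kappa_n=g-\E[p(B_{n+1}-1)]+\mu\bigl[u(0,n+1)-u(0,n)\bigr].
\end{equation}
Taking $a=0$ also gives $\kappa_n=u(0,n+1)-\cA\varphi(0,n)$. Thus, according as $u(0,n+1)$ equals $w(0,n+1)$ or $v(0,n+1)$, the number $\kappa_n$ equals
\begin{equation}\label{eq:kappaB}
\kappa_n^w=\E\bigl[u(1,M)-\varphi(1,M-1)\bigr]\quad\text{or}\quad
\kappa_n^v=\E\bigl[\bar\gamma v(1,M)+\gamma\varphi(1,M)-\varphi(1,M-1)\bigr].
\end{equation}
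Here $\varphi(1,j-1)=u(0,j)+\E[p(B_j)]-p(0)$.

For $1\le n<K$, put $\varepsilon_n(a)=\gamma\kappa_n-\bar\gamma[L(a+1,n)-L(a,n)]$. Then $F(a+1,n)=\bar\gamma L(a,n)-\varepsilon_n(a)$, while $F(a+1,0)=L(a,0)$. Substituting into $L=\cT F$, we obtain
\begin{equation}\label{eq:rec}
\begin{aligned}
\sigma L(a,1)&=\mu L(a,0)-\bar\mu\varepsilon_1(a),\\
\sigma L(a,n)&=\bar\gamma\mu L(a,n-1)-\bar\mu\varepsilon_n(a)-\mu\varepsilon_{n-1}(a),\qquad n\ge2 .
\end{aligned}
\end{equation}

Now let $p$ be linear and $\gamma,\mu<1$. Then $\varepsilon_n=\gamma\kappa_n-r^n$ does not depend on $a$. Put $\varepsilon_0=0$, $\lambda_0=1$, and $\lambda_n=qr^{n-1}$. Equations \eqref{eq:Lslope} and \eqref{eq:rec} become
\begin{equation}\label{eq:lin}
L(a,n)=\lambda_n(a-\vartheta_n),\qquad \vartheta_0=g-\frac1\gamma-\frac1\mu,\qquad
\vartheta_n=\vartheta_{n-1}+\frac{\bar\mu\varepsilon_n+\mu\varepsilon_{n-1}}{\mu r^{n-1}} .
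\end{equation}

Define the \emph{excess} of a slot as $\delta-g+\E[h(s')]-h(s)$. It is zero if the controller server is busy. Otherwise it is $v-u$ if a request is sent and $w-u$ if not. For the solutions used below, $|h(s)|=O(1+\delta)$ on states with bounded backlog; for the optimal solution this follows from \eqref{eq:hbounds}. If $J_\pi<\infty$, then $\E[\delta^T]=O(\sqrt T)$, because $\sum_{t\le T}\delta^t\ge(\delta^T)^2/2$. Telescoping therefore gives, for every policy with bounded backlog and finite cost,
\begin{equation}\label{eq:excess}
J_\pi-g=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E[\text{excess of slot }t].
\end{equation}
This applies to every threshold policy with finite $K$ and finite $\theta_0$. Its cost is finite by \eqref{eq:area}, since $I_i$ and $T_i$ have bounded second moments.

\subsection{Proof of Theorem~\ref{thm:geo}}\label{app:geo}
(a) If $J_K\ge\sup p$, take all thresholds infinite. Otherwise use the optimal solution. We first show that $\varepsilon_n(a)\ge0$.

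By \eqref{eq:slope}, $u(1,j)\ge u(0,j)+\E[p(G_j)]-p(0)$, and the same bound holds for $v(1,j)\ge u(1,j)$. Simulating one extra update, as in Step~3, gives $u(0,j+1)\ge u(0,j)$. Hence $\varphi(1,j)\ge u(0,j)+\E[p(B_j+Y)]-p(0)$. Since $G_j\ge B_j+Y$, both cases of \eqref{eq:kappaB} yield
\begin{equation}\label{eq:kappalow}
\kappa_n\ge\E\bigl[\bar\gamma p(G_M)+\gamma p(B_M+Y)-p(B_M)\bigr]=\E\bigl[p(G_{n+1}-1)-p(B_{n+1}-1)\bigr].
\end{equation}
The equality holds because $B_M$ has the law of $B_{n+1}-1$, and $X-1$ is zero with probability $\gamma$ and otherwise distributed as $X$. On the other hand, concavity and the identity $\bar\gamma\Pr(X=k)=\gamma\Pr(X>k)$ for $k\ge1$ give
\begin{align*}
\bar\gamma\,\E\bigl[p'(a+X+Y);X\ge B_n\bigr]&\le\bar\gamma\,\E\bigl[p'(X+Y-1);X\ge B_n\bigr]\\
&=\gamma\,\E\sum_{B_n\le k<X}p'(k+Y-1)=\gamma\,\E\bigl[p(G_n-1)-p(B_{n+1}-1)\bigr].
\end{align*}
By \eqref{eq:kappalow}, this is at most $\gamma\kappa_n$. So $\varepsilon_n(a)\ge0$.

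Let $\theta_n=\inf\{a\ge0:L(a,n)>0\}$. By \eqref{eq:Lslope}, $L$ is nondecreasing in $a$. By \eqref{eq:rec}, $L(a,n)>0$ implies $L(a,n-1)>0$. Hence $\theta_0\le\theta_1\le\cdots$.

It remains to show that these thresholds are optimal. The function $d=w-v$ is nondecreasing in $a$ by \eqref{eq:slope}, and it satisfies
\[
d=L+\cT\min\{d,0\}.
\]
Thus $d\le L$, and waiting is optimal where $L\le0$. We show by induction on $n$ that $d=L$ where $L>0$, so that requesting is optimal there. For $n=0$, we have $d(a,0)\ge0$ for $a\ge a_0$ by Step~3, and backward induction on $a$ gives the claim. Let $n\ge1$ and $L(a,n)>0$. Then $L(a+1,n-1)>0$, so $d(a+1,n-1)>0$, and
\[
d(a,n)=L(a,n)+\bar\mu\min\{d(a+1,n),0\}>\bar\mu\min\{d(a,n),0\}.
\]
This forces $d(a,n)>0$. Hence $d(a+1,n)>0$ and $d(a,n)=L(a,n)$.

(b) By \eqref{eq:lin}, $\theta_n$ is the least nonnegative integer exceeding $\vartheta_n$. Since $g\le\Delta_1$, we have $\vartheta_0<1/\mu-1$ and $\theta_0\le1/\mu$. By \eqref{eq:kappalow}, $\kappa_n\ge1/\mu$.

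For an upper bound, start with sample age zero and backlog $j\in\{n,n+1\}$. Let $W$ be the time needed to clear this backlog and $\tau\le\max\{W,\theta_0\}$ the time of the optimal request. Using the same $\tau$ from sample age one gives
\[
u(1,j)-u(0,j)\le\E\bigl[\max\{W,\tau+X\}+Y\bigr]=\frac{j+1}{\mu}+\E\bigl[(\tau+X-W)^+\bigr].
\]
Since $u\le w$, we have $\kappa_n\le\kappa_n^w$, and therefore
\begin{equation}\label{eq:kappaup}
\kappa_n\le\frac1\mu+\max_{j\in\{n,n+1\}}\E\bigl[(\tau+X-W)^+\bigr]\le\frac2\mu+\frac1\gamma .
\end{equation}
By \eqref{eq:lin}, it follows that $\theta_m=O(r^{-m})$, uniformly in $K$.

Suppose that $m+\theta_m\le n$. The backlog needs at least $\theta_m$ slots to fall from $j$ to $m$, so the request has been sent by that time. The expectation in \eqref{eq:kappaup} is then at most $\E[(X-B_m)^+]=r^m/\gamma$. For large $n$ we can choose such an $m$ with $r^m=O(1/n)$. Hence $\kappa_n=1/\mu+O(1/n)$ and $\varepsilon_n=\gamma/\mu+O(1/n)$. Summing \eqref{eq:lin} and using $1-r=\gamma/\sigma$, we get
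\[
\vartheta_n=\frac{\gamma\,r^{1-n}}{\mu^2(1-r)}\bigl(1+O(1/n)\bigr)=\frac{\bar\gamma}{\mu}\,r^{-n}\bigl(1+O(1/n)\bigr).
\]
This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}
Under a threshold policy of the $K$-Packet system with finite thresholds, the backlogs $m_i$ just after the sampling times form a Markov chain on $\{1,\dots,K\}$. From every state it moves to $1$ with probability at least $r^K$. Let $\nu$ be its stationary distribution.

\emph{Upper bound.}
Take the optimal solution and thresholds $\theta_n$ of the unrestricted system. Use these thresholds for $n<K$, and never request when $n=K$. The excess vanishes except when $n=K$ and $a\ge\theta_K$, where it equals $L(a,K)$.

For $1\le j<K$, the event $m_{i+1}\ge j+1$ requires $m_i\ge j$. It also requires that the backlog stay at least $j$ until the next sample. Because the thresholds are ordered, this takes at least $\theta_j$ slots, and at most $K$ deliveries occur in these slots. The probability of that is at most $(\theta_j+1)^K\bar\mu^{\theta_j-K}$. Hence
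\[
\nu(K)\le\prod_{j=1}^{K-1}(\theta_j+1)^K\bar\mu^{\theta_j-K}.
\]
After a sample with $m_i=K$, the expected total excess until the next sample is $\sum_{a\ge\theta_K}\bar\mu^aL(a,K)$. For large $K$ we have $\theta_K-\vartheta_K\le1$, so this sum is at most $\bar\mu^{\theta_K}/\mu^2$. There is at most one sample per slot. Thus \eqref{eq:excess} gives
\begin{equation}\label{eq:gapup}
\log(J_K-J_\infty)\le(\theta_1+\dots+\theta_K)\log\bar\mu+O(K^3).
\end{equation}

\emph{Lower bound.}
Let $K<K'\le\infty$. Take the optimal solution of the $K'$-Packet system, with thresholds $\theta'_n$. Apply \eqref{eq:excess} to the optimal policy of the $K$-Packet system, whose thresholds we now denote by $\theta_n$. Every excess is nonnegative, and the excess at $(a,n)=(\theta'_K+1,K)$ is at least $\lambda_K$.

The chain moves from $j$ to $j+1$ with probability at least $\gamma\bar\mu^{\theta_j+1}$. Hence $\nu(K)\ge r^K\prod_{j=1}^{K-1}\gamma\bar\mu^{\theta_j+1}$. After a sample with $m_i=K$, the pair $(\theta'_K+1,K)$ is reached with probability $\bar\mu^{\theta'_K+1}$. The mean time between samples is at most $(K+1)/\mu+1/\gamma$. By the Markov renewal reward theorem,
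\[
J_K-J_{K'}\ge\frac{\lambda_K\,\nu(K)\,\bar\mu^{\theta'_K+1}}{(K+1)/\mu+1/\gamma}>0 .
\]
This proves the strict inequalities, and it shows that
\begin{equation}\label{eq:gaplow}
\log(J_K-J_{K'})\ge(\theta_1+\dots+\theta_{K-1}+\theta'_K)\log\bar\mu-O(K).
\end{equation}
Theorem~\ref{thm:geo}(b) is uniform in the capacity. So the sums of thresholds in \eqref{eq:gapup} and \eqref{eq:gaplow} both equal $\frac{\bar\gamma}{\mu(1-r)}r^{-K}(1+O(1/K))$. Taking $K'=K+1$ and using $J_K-J_{K+1}\le J_K-J_\infty$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:zw}}\label{app:zwmean}
In each slot, a sample is generated with probability $\gamma$ if $n<K$. Independently, an update is delivered with probability $\mu$ if $n>0$. The backlog is thus a birth--death chain. Its stationary weights are $\mu$ for $n=0$, $\gamma\rho^{n-1}/\bar\gamma$ for $0<n<K$, and $\gamma\rho^{K-1}$ for $n=K$.

By detailed balance, the stationary process is invariant under reversing time and exchanging samples with deliveries. If the backlog is $n$, then $\delta+1$ is the number of slots one must look back to see $n+1$ samples. It therefore has the law of the time until $n+1$ deliveries. The mean of this time is $\E[G_n]$ for $n<K$, and $1/\mu+\E[G_{K-1}]$ for $n=K$.

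For $K=1$ the total weight is $\mu+\gamma$. Passing from $K$ to $K+1$ increases it by $\gamma\rho^{K-1}(1/\bar\gamma+\rho-1)=c_K$. The weighted sum of the means increases by
\[
\gamma\rho^{K-1}\Bigl[\frac{\E[G_K]}{\bar\gamma}+\rho\Bigl(\frac1\mu+\E[G_K]\Bigr)-\frac1\mu-\E[G_{K-1}]\Bigr]=c_K\Bigl(\frac{K+2}{\mu}-1\Bigr),
\]
where the powers of $r$ cancel because $r/\bar\gamma+\rho r=1$. Summing these increments and subtracting one gives \eqref{eq:zwmean}. \qed

\subsection{Proof of Theorem~\ref{thm:zw}}\label{app:zw}
We construct a solution with $u=v$ for $n<K$. Run Zero-Wait-$K$ from $(a,n)$. Let $\tau$ be the next sampling time and $N$ the backlog that the new sample finds. Require
\[
u(a,n)=\E\Bigl[\sum_{t<\tau}(a+t-g)+\varphi(a+\tau,N)\Bigr].
\]
For $a=0$ and $1\le n\le K$, this is the Poisson equation of a finite irreducible semi-Markov chain. It therefore has a solution $g,u(0,1),\dots,u(0,K)$. The same formula then defines all other values, and \eqref{eq:solution} holds with $v=u$ for $n<K$. The function $u$ is affine in $a$, with slope $\E[G_n]$ for $n<K$ and slope $1/\mu+\E[G_{K-1}]$ for $n=K$.

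For this solution, the excess is $L(a,n)$ in a slot in which the controller could request but waits, and zero in all other slots. In particular, \eqref{eq:excess} gives $g=\Delta_K$.

The slopes of $u$ and the first case of \eqref{eq:kappaB} give
\begin{equation}\label{eq:top}
\kappa_{K-1}=\frac1\mu+\frac{r^{K-1}}\gamma,\qquad\varepsilon_{K-1}=\frac\gamma\mu .
\end{equation}
By \eqref{eq:F}, $\bar\gamma L(0,K-1)-\gamma\kappa_{K-1}=\gamma[u(0,K-1)-u(0,K)]$. Using \eqref{eq:kappaA} and \eqref{eq:top}, we find
\[
\bar\gamma L(0,K-1)=\frac\gamma\mu\Bigl[\Delta_K+2-\frac{K+1}\mu-\frac{\bar\mu r^{K-1}}\gamma\Bigr].
\]
So \eqref{eq:zwopt} is equivalent to $L(0,K-1)\ge0$.

If $L(0,K-1)<0$, raise $\theta_{K-1}$ from zero to one. The new policy waits at $(0,K-1)$ in a positive fraction of the slots, and all its other excesses vanish. By \eqref{eq:excess}, its cost is below $\Delta_K$.

Now assume \eqref{eq:zwopt}. Then $\Delta_K$ exceeds every term $(k+2)/\mu-2$ in the weighted mean \eqref{eq:zwmean}. Hence $g\le\Delta_1\le1/\gamma+3/\mu-2$. For $1\le n\le K-2$, the second case of \eqref{eq:kappaB}, together with \eqref{eq:kappaA} and $\bar\gamma\E[r^M]=r^{n+1}$, gives
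\begin{align*}
\kappa_n&=\frac1\mu+\frac{r^{n+1}}\gamma+\gamma\,\E\bigl[u(0,M+1)-u(0,M)\bigr]\\
&=\frac1\mu+\frac{r^{n+1}}\gamma+\frac\gamma\mu\Bigl[\bar\mu\kappa_{n+1}+\mu\kappa_n+\frac{n+2}\mu-2-g\Bigr].
\end{align*}
Substituting $\gamma\kappa_n=\varepsilon_n+r^n$, we obtain
\[
\bar\gamma\varepsilon_n=\frac{\gamma\bar\mu}{\mu}\,\varepsilon_{n+1}+\frac{\gamma^2}{\mu}\Bigl[\frac1\gamma+\frac{n+2}\mu-2-g\Bigr].
\]
The bracket is nonnegative. Downward induction from \eqref{eq:top} shows that every $\varepsilon_n$ is nonnegative. By \eqref{eq:lin}, $\vartheta_0\le\dots\le\vartheta_{K-1}\le0$, so $L\ge0$ everywhere. By \eqref{eq:excess}, no policy has cost below $\Delta_K$. \qed

\subsection{Proofs of Theorem~\ref{thm:wait2} and Corollary~\ref{cor:zw2}}\label{app:wait2}
Use the solution of Appendix~\ref{app:zw} with $K=2$. By \eqref{eq:lin} and \eqref{eq:top}, $L(a,0)=a-b_0$ and $L(a,1)=q(a-b_1)$.

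Under Wait-2, let $P_B$ denote the stationary probability that a new update finds the sampler server busy. Of the updates present just after a sample, none remains $a$ slots later with probability $\psi_0(a)$, and exactly one remains with probability $\psi_1(a)$. The next request is sent at backlog one exactly when some update remains at sample age $\theta_1$. In that case the new update finds the server busy with probability $1-q$. Thus $P_B=(1-q)(1-\psi_0(\theta_1))$, which gives the stated value of $P_B$.

Between two samples, the policy waits at $(a,j)$ with probability $\psi_j(a)$, for $j\in\{0,1\}$ and $a<\theta_j$. On average, it also spends $P_B/\mu$ slots at backlog two and $1/\gamma$ slots serving the request. The fraction in \eqref{eq:wait2} is therefore the mean excess per sample divided by the mean time per sample. Now \eqref{eq:excess} proves \eqref{eq:wait2}.

By Theorem~\ref{thm:geo}, some Wait-2 policy is optimal. For the optimal solution, \eqref{eq:lin} and \eqref{eq:kappaup} give $\vartheta_1+1\le2/\mu+2/\mu^2$. Hence $\theta_1\le4/\mu^2$, which completes the proof of Theorem~\ref{thm:wait2}.

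By Appendix~\ref{app:zw}, Zero-Wait-2 is optimal exactly when $L(0,1)=-qb_1\ge0$. We have
\[
b_1=\frac{2\gamma^2\bar\mu}{\mu(\gamma\bar\mu(\gamma+\mu)+\mu^2)}+\frac{\gamma\bar\mu}{\mu^2}-1 .
\]
This increases with $\gamma$ and tends to $(1+\mu-3\mu^2)/\mu^2$ as $\gamma\to1$. The limit is nonpositive exactly when $\mu\ge(1+\sqrt{13})/6$. \qed

\end{document}
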